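\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NN}{N}

\title{Periodic sails and cusp singularities of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension $n\ge 3$ the angles of a periodic sail are controlled by its facets. It follows that at most $V^{O(V)}$ periodic convex cones have a sail of volume at most $V$, which is optimal for $n=3,4$, and that only finitely many $n$-dimensional cusp singularities have a given multiplicity. For modules in totally real fields, the volume is at least a constant times the logarithm of the discriminant. We also construct biquadratic orders that attain this bound and have only one indecomposable up to units.
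\end{abstract}

\maketitle

\section{Introduction}

Klein's geometric picture of a continued fraction is the boundary of the convex hull of the lattice points in a plane cone. The partial quotients appear in it alternately as the integer lengths of the edges and as the integer angles between them. These two halves of the expansion are independent: the edges say nothing about the angles. The purpose of this paper is to show that this independence is special to the plane. We begin with some background.

\medskip

Let $\Lambda\subset\R^n$ be a lattice and $C\subset\R^n$ an open convex cone whose closure contains no line. The \emph{sail} of $C$ is the boundary $\mc S$ of $\mc K:=\Conv(C\cap\Lambda)$. We call $(\Lambda,C,\Gamma)$ a \emph{periodic cone} if $\Gamma\subset\GL(\Lambda)$ is a group that preserves $C$ and acts on $C/\R_+$ freely and properly discontinuously, with compact quotient. The classical examples are given by a full module $M$ in a totally real field of degree $n$, the totally positive cone, and the totally positive units preserving $M$. Other examples come from anisotropic quadratic forms of signature $(n-1,1)$, and in general $C$ need not be homogeneous.

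Periodic cones were introduced by Tsuchihashi \cite{Tsu}, who attached to each of them an isolated normal singularity of dimension $n$. These \emph{cusp singularities} include the cusps of Hilbert modular varieties. In dimension $2$ there are infinitely many of them already of multiplicity $2$, such as $x^2+y^3+z^r+xyz=0$ for $r\ge7$.

On the side of continued fractions, Arnold asked which local invariants of a sail suffice to reconstruct the lattice (see \cite{Ger}). He conjectured that the sail of a module $M$ is determined by its \emph{torus decomposition}, i.e., by the integer congruence types of the faces in a fundamental domain together with their integer distances from the origin \cite[Conjecture 10]{Kar}. The generalisations of Lagrange's theorem by Korkina \cite{Kor} and German--Lakshtanov \cite{GL}, as well as German's characterisation of lattices with positive norm minimum by a single sail \cite{Ger}, supplement the faces with data on the angles or edge stars, as one must in the plane.

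\medskip

For a facet $F$ of $\mc S$, let $\det F$ be the product of its integer volume and its integer distance from the origin. The \emph{volume} of a periodic cone is the positive integer
\[
V(\Lambda,C,\Gamma):=\sum_{F\bmod\Gamma}\det F .
\]
It involves no angles, and for $n=2$ infinitely many periodic cones have volume $1$. Our main result is that the situation in every higher dimension is quite different. We count periodic cones up to linear isomorphism of triples.

\begin{thm}\label{thm:count}
For each $n\ge3$ there is a constant $c_n$ such that, for all $V\ge2$, there are at most $V^{c_nV}$ periodic cones of dimension $n$ and volume at most $V$. For $n=3,4$ and large $V$, there are at least $V^{cV}$ of them, where $c>0$ is a constant.
\end{thm}

\begin{cor}\label{cor:cusp}
Let $n\ge3$ and $e\ge2$. Up to isomorphism, there are only finitely many $n$-dimensional cusp singularities of multiplicity at most $e$, namely at most $e^{c_ne}$.
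\end{cor}

A torus decomposition determines the volume. Thus Arnold's conjecture holds up to finite ambiguity for all $n\ge3$; we make no claim of uniqueness. For number fields we obtain the following more precise statement, in which $V(M)$ is the volume of the periodic cone attached to $M$.

\begin{thm}\label{thm:disc}
Let $M$ be a full module in a totally real field of degree $n\ge3$, and let $\Delta$ be the discriminant of its multiplier ring. Then $V(M)\gg\log\Delta$.
\end{thm}

Here and below, implied constants depend only on $n$ unless we indicate otherwise.

These results are proved in Section \ref{sec:periodic}. They rest on the fact that for $n\ge3$ the sail has to close up around each face of dimension $n-3$. Summing the resulting constraints bounds the total angle of the sail linearly in its volume (Proposition \ref{prp:angles}). For $n=3$ the argument can be made local, and then it needs no periodicity. Recall that the \emph{norm minimum} of a lattice $\Lambda\subset\R^3$ is the infimum of $|x_1x_2x_3|$ over $\Lambda\setminus\{0\}$.

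\begin{thm}\label{thm:local}
Let $\Lambda\subset\R^3$ be a lattice such that neither $\Lambda$ nor its dual has a nonzero point on a coordinate plane. Then $\Lambda$ has positive norm minimum if and only if, in the sail of $\R_+^3$, the determinants of the facets and the numbers of facets at the vertices are bounded.
\end{thm}

This replaces the determinants of edge stars in German's criterion by a purely combinatorial quantity. It is proved in Section \ref{sec:local}.

\medskip

Finally, we show that Theorem \ref{thm:disc} is optimal in degree $4$. A totally positive element of an order $\mc O$ is \emph{indecomposable} if it is not a sum of two such elements, and $\iota(\mc O)$ denotes the number of indecomposables modulo totally positive units. Man conjectured that $\iota(\mc O_K)\to\infty$ as $K$ runs over real biquadratic fields \cite[Conjecture 1.7]{Man}. Kala--Man \cite{KM} found a family of such fields, not known to be infinite, for which both $\iota(\mc O_K)$ and the volume have size $\log\Delta_K$.

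\begin{thm}\label{thm:family}
Let $E$ be a real quadratic field with a unit of norm $-1$. There are infinitely many orders $\mc O\supset\mc O_E$ in real biquadratic fields such that
\[
V(\mc O)\ll_E\log\Delta_{\mc O}\qquad\text{and}\qquad\iota(\mc O)\le\iota(\mc O_E).
\]
\end{thm}

For $E=\Q(\sqrt5)$ we get $\iota(\mc O)=1$. So the volume in Theorem \ref{thm:disc} cannot be replaced by the number of indecomposables, and Man's conjecture fails for orders. For maximal orders our counterexample is only conditional, as it requires an explicit linear recurrence to take infinitely many squarefree values (Corollary \ref{cor:man}).

\medskip

Two questions remain open. We do not know whether Theorem \ref{thm:local} holds for $n\ge4$, or what the least possible order of growth of $V(M)$ is in degrees $n\ge 3$ other than $4$.

\section{Sails of convex cones}

\subsection{Faces and angles}

From now on $n\ge3$. We say that $C$ is \emph{admissible} if $\mc K$ is closed, its proper faces are compact lattice polytopes forming a locally finite family, and $\mc S$ meets each ray of $C$ exactly once. Throughout this section $C$ is admissible. The faces of dimension $n-1$, $n-2$ and $n-3$ are called \emph{facets}, \emph{ridges} and \emph{peaks}.

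For a lattice polytope $G\subset\mc S$, put $\Lambda_G:=\Lambda\cap\Span G$. Let $\det G$ be the volume of $\Conv(G\cup\{0\})$, normalised so that a unimodular simplex of $\Lambda_G$ has volume $1$. For facets, this agrees with the definition in the introduction.

For a facet $F$, let $\delta_F$ be the linear form equal to $1$ on $F$, and let $k_F$ be the integer distance of $F$ from the origin. Then $k_F\delta_F$ is integral on $\Lambda$, and $F$ has integer volume $(\det F)/k_F$. We have
\begin{equation}\label{eq:hull}
\mc K=\{x:\delta_F(x)\ge1\text{ for all }F\},\qquad C=\R_+\mc K .
\end{equation}
In particular, every $\delta_F$ is positive on $C$, and $\mc K+\overline C\subset\mc K$.

A ridge $\rho$ lies in exactly two facets $F,F'$. Let $\gamma$ be the primitive integral linear form that vanishes on $\rho$ and is nonnegative on $F$. The \emph{angle} $\kappa(\rho)>0$ is defined by
\[
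\delta_{F'}-\delta_F=\kappa(\rho)\gamma .
\]
For vertices $r$ of $F$ and $r'$ of $F'$ that do not lie in $\rho$, put
\begin{equation}\label{eq:w}
w:=\frac{r}{\gamma(r)}+\frac{r'}{|\gamma(r')|}\in C\cap\Span\rho .
\end{equation}
Since $\delta_F(r')=1+\kappa(\rho)|\gamma(r')|$, we get
\begin{equation}\label{eq:level}
\delta_F(w)=\kappa(\rho)+\frac1{\gamma(r)}+\frac1{|\gamma(r')|}\in\bigl(\kappa(\rho),\kappa(\rho)+2\bigr].
\end{equation}

\subsection{Complete fans in the plane}

Let $u_1,\dots,u_m\in\Z^2$ be the primitive generators of the rays of a complete fan, in counterclockwise order and indexed modulo $m$. Put $d_i:=\det(u_i,u_{i+1})\ge1$, and define $\varphi_i\in\Q$ by
\[
\frac{u_{i-1}}{d_{i-1}}+\frac{u_{i+1}}{d_i}=\varphi_iu_i .
\]

\begin{lem}\label{lem:plane}
\textup{(a)} We have $\sum_i\varphi_i\le3\sum_id_i$.

\textup{(b)} For every line $\ell$ through the origin, we have $\sum_{u_i\in\ell}\varphi_i\le\sum_id_i$.
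\end{lem}

\begin{proof}
(a) If all $d_i=1$, then $\sum\varphi_i=3m-12$ by Noether's formula \cite[Section 2.5]{Ful}. Suppose that $d:=d_i>1$. There is $0<d'<d$ such that $u:=(d'u_i+u_{i+1})/d\in\Z^2$. We insert the ray through $u$. As $\det(u_i,u)=1$ and $\det(u,u_{i+1})=d'$, the sum of the determinants does not increase. The numbers $\varphi_i$ and $\varphi_{i+1}$ increase by $d'/d$ and $1/(dd')$, and the new ray contributes $d/d'>0$. The number of rays is at most the sum of the determinants, so after finitely many such steps we reach the first case.

(b) We may assume that $u_1=(1,0)\in\ell$. Write $u_j=(x_j,y_j)$, and put $t_j:=x_j/y_j$ when $y_j\ne0$. Then $\varphi_1=t_2-t_m$, and
\[
t_j-t_{j+1}=\frac{d_j}{y_jy_{j+1}}\le d_j\qquad\text{whenever }y_jy_{j+1}\ne0 .
\]
If $-u_1$ is not among the $u_j$, the claim follows by telescoping. If $u_a=-u_1$, then $\varphi_a=t_{a+1}-t_{a-1}$. Hence $\varphi_1+\varphi_a=(t_2-t_{a-1})+(t_{a+1}-t_m)$, and we telescope again.
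\end{proof}

Let $\mc T$ be a triangulation of $\mc S$ that subdivides its faces and has no new vertices. For an $(n-2)$-simplex $\rho\in\mc T$, let $\kappa(\rho)$ be the angle of the ridge containing $\rho$, or $0$ if there is no such ridge.

Let $\tau\in\mc T$ be an $(n-3)$-simplex. The cones over the simplices containing $\tau$ project to a complete fan with respect to the lattice $\Lambda/\Lambda_\tau\simeq\Z^2$. Its rays correspond to the $(n-2)$-simplices $\rho\supset\tau$, and we write $\varphi(\rho,\tau)$ for the associated numbers $\varphi_i$. Its two-dimensional cones correspond to the $(n-1)$-simplices $\sigma\supset\tau$, and the associated determinants $d(\sigma,\tau)$ satisfy
\begin{equation}\label{eq:dets}
d(\sigma,\tau)\det\tau\le\det\sigma .
\end{equation}
Indeed, $\det\sigma/\det\tau$ is the absolute determinant of the images of the two remaining vertices of $\sigma$.

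\begin{lem}\label{lem:flux}
For every $(n-2)$-simplex $\rho\in\mc T$ we have
\[
\kappa(\rho)\det\rho\le\sum_{\tau\subset\rho}\varphi(\rho,\tau)\det\tau ,
\]
where $\tau$ runs over the $(n-3)$-dimensional faces of $\rho$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_{n-1}$ be the vertices of $\rho$, and let $r,r'$ be the remaining vertices of the two $(n-1)$-simplices containing $\rho$. Define $\gamma$ and $w$ as in \eqref{eq:w}, and write $w=\sum a_ip_i$. Formula \eqref{eq:level} also holds when both simplices lie in the same facet, so $\sum a_i>\kappa(\rho)$.

Let $\tau$ be the face opposite to $p_i$. In $\Lambda/\Lambda_\tau$ the point $p_i$ becomes $hu$, where $u$ is primitive and $h=\det\rho/\det\tau$. The form $\gamma$ becomes $\pm\det(u,\cdot)$. Therefore $w$ becomes $\varphi(\rho,\tau)u$, and so $\varphi(\rho,\tau)\det\tau=a_i\det\rho$. It remains to sum over $i$.
\end{proof}

\subsection{Adjacent facets}

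Next we show that the angle controls the entire relative position of two adjacent facets. A similar passage from edge lengths to fans appears for smooth polytopes in \cite{Bog}.

For a facet $F$, let $\|\cdot\|_F$ be the norm on $\R^n$ with unit ball $\Conv(F\cup-F)$. A \emph{flag} is a triple $F\supset\rho\supset\tau$ consisting of a facet, a ridge and a peak. Given a flag, $F$ has exactly one other ridge $\rho^*\supset\tau$, and $\rho^*$ lies in exactly one other facet $F^*$. The map
\begin{equation}\label{eq:rot}
(F,\rho,\tau)\mapsto(F^*,\rho^*,\tau)
\end{equation}
is a composition of two involutions, hence a permutation of the flags. We put
\[
m(F,\rho):=\sum_{\tau\subset\rho}k_{F^*} .
\]
For a peak $\tau\subset\rho$, let $f_\tau$ be the primitive integral form on $\Lambda_\rho$ that vanishes on $\tau$ and is nonnegative on $\rho$. Since $n\ge3$, the cone over $\rho$ is defined in $\Span\rho$ by the inequalities $f_\tau\ge0$.

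\begin{lem}\label{lem:step}
Let the facets $F,F'$ meet in a ridge $\rho$, and let $w$ be as in \eqref{eq:w}.

\textup{(a)} For every peak $\tau\subset\rho$ we have $f_\tau(w)\ge-(\kappa(\rho)+2)k_Fk_{F^*}$.

\textup{(b)} For all $x\in\R^n$ we have $\|x\|_F\le A(F,\rho)\|x\|_{F'}$, where
\[
A(F,\rho):=2n\,(\kappa(\rho)+2)\,m(F,\rho)\det F\det F' .
\]
\end{lem}

\begin{proof}
(a) The form $\delta_{F^*}-\delta_F$ vanishes on $\tau$ and is nonnegative on $\rho$. It does not vanish on all of $\rho$, because $F\cap F^*=\rho^*$. So on $\Span\rho$ it equals $\mu f_\tau$ with $\mu>0$, and integrality gives $\mu\ge1/(k_Fk_{F^*})$. As $w\in C$, we obtain from \eqref{eq:level} that
\[
0<\delta_{F^*}(w)=\delta_F(w)+\mu f_\tau(w)\le\kappa(\rho)+2+\mu f_\tau(w).
\]

(b) Put $B:=(\kappa(\rho)+2)k_F\,m(F,\rho)$, and let $s$ be the sum of $n-1$ linearly independent vertices of $\rho$. Then $f_\tau(s)\ge1$ for all $\tau$, and so $w+Bs$ lies in the cone over $\rho$ by (a). Hence
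\[
\|w\|_F\le\|w+Bs\|_F+\|Bs\|_F\le\delta_F(w)+2(n-1)B\le(2n-1)B .
\]
We have $r'=|\gamma(r')|\,(w-r/\gamma(r))$ and $|\gamma(r')|\le\det F'$, so $\|r'\|_F\le2nB\det F'\le A(F,\rho)$. This holds for every vertex $r'$ of $F'$ outside $\rho$, while the vertices of $\rho$ have norm at most $1$.
\end{proof}

\section{Periodic sails of bounded volume}\label{sec:periodic}

\subsection{The total angle}

We use the following basic result. Here $C^*$ is the open dual cone, and $\Gamma$ acts on the dual lattice $\Lambda^*$ contragrediently.

\begin{thm}[{\cite[Section 1]{Tsu}; see also \cite[Section 4.2]{Oda}}]\label{thm:tsu}
Let $(\Lambda,C,\Gamma)$ be a periodic cone. Then $C$ is admissible, $\mc S$ has finitely many faces modulo $\Gamma$, and $(\Lambda^*,C^*,\Gamma)$ is also a periodic cone.
\end{thm}

An element of $\Gamma$ that preserves a polytope in $\mc S$ fixes its barycentre, and so it is trivial. Thus $\Gamma$ acts freely on the faces, and on the simplices of any invariant triangulation.

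\begin{prp}\label{prp:angles}
For a periodic cone of dimension $n\ge3$ and volume $V$ we have
\[
\sum_{\rho\bmod\Gamma}\kappa(\rho)\det\rho\le3\binom n2V,
\qquad
\sum_{(F,\rho)\bmod\Gamma}m(F,\rho)\le n(n-1)V,
\]
where $\rho$ runs over the ridges, and $F$ over the facets containing $\rho$.
\end{prp}

For $n=3$ and unimodular triangulations, the summation below is the familiar count for the doubly weighted triangulations of \cite{Oda,Tsu}.

\begin{proof}
Passing to a subgroup of finite index multiplies both sides of the first inequality by the index. Choose an integer $q\ge 1$ such that distinct vertices of the same facet are never congruent modulo $q\Lambda$. We may assume that $\Gamma$ acts trivially on $\Lambda/q\Lambda$. A total order on $\Lambda/q\Lambda$ then orders the vertices of every face, and the corresponding pulling triangulations form a $\Gamma$-invariant triangulation $\mc T$ of $\mc S$.

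Since $\det$ is additive, the first sum equals the same sum taken over the $(n-2)$-simplices of $\mc T$. By Lemma \ref{lem:flux}, Lemma \ref{lem:plane}(a) and \eqref{eq:dets}, it is at most
\[
\sum_{\tau\bmod\Gamma}\det\tau\sum_{\rho\supset\tau}\varphi(\rho,\tau)
\le3\sum_{\tau\bmod\Gamma}\ \sum_{\sigma\supset\tau}\det\sigma
=3\binom n2V .
\]

For the second inequality, note that a facet $F$ is triangulated by at most $(\det F)/k_F$ lattice simplices. Each flag of $F$ contains a flag of one of these simplices and is determined by it. So $F$ has at most $n(n-1)(\det F)/k_F$ flags. As the permutation \eqref{eq:rot} commutes with $\Gamma$, the second sum equals
\[
\sum_{(F,\rho,\tau)\bmod\Gamma}k_{F^*}=\sum_{(F,\rho,\tau)\bmod\Gamma}k_F\le n(n-1)V.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

We first bound the number of cones by encoding each of them in a short list of matrices.

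\begin{proof}[Proof of Theorem $\ref{thm:count}$]
Consider a periodic cone of volume at most $V$. For each facet $F$ choose, equivariantly under $\Gamma$, an ordered basis $b_F$ of $\R^n$ consisting of vertices of $F$ and having the largest possible absolute determinant. By Cramer's rule, the vertices of $F$ have coordinates in $[-1,1]$ in this basis. Hence the coordinates of any $x$ are at most $\|x\|_F$ in absolute value. Moreover, $b_F$ generates a sublattice of $\Lambda$ of index at most $\det F\le V$.

Label the orbits of facets by integers from $1$ to $V$, and fix a facet $F_1$ with label $1$. For each orbit of pairs $(F,\rho)$, with $F'$ the other facet containing $\rho$, we record the labels of $F$ and $F'$ and the matrix expressing $b_{F'}$ in the basis $b_F$. We also record the lattice $\Lambda$ in the basis $b_{F_1}$.

By Proposition \ref{prp:angles}, there are $O(V)$ orbits of pairs, and $A(F,\rho)\ll V^4$ for each of them. By Lemma \ref{lem:step}(b), the entries of our matrices are $O(V^4)$, and their denominators are at most $V$. There are $V^{O(1)}$ lattices containing $\Z^n$ with index at most $V$. So there are at most $V^{O(V)}$ possible records.

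The record determines the periodic cone. Indeed, take $b_{F_1}$ as the standard basis. Any two facets are joined by a chain of facets in which neighbours share a ridge, because $\mc S$ is a connected manifold. So we recover all the bases $b_F$ together with their labels. They determine the forms $\delta_F$, and thus $C$ by \eqref{eq:hull}. Finally, $\Gamma$ consists of the linear maps taking $b_{F_1}$ to a basis with label $1$. This proves the upper bound.

For the lower bound we count covers, as in \cite{BGLM}. Let $\Lambda=\Z^n$, and let $C$ be a component of $\{Q<0\}$, where $Q=x^2+y^2-3z^2$ or $Q=x^2+y^2+z^2-7t^2$. Both forms are anisotropic over $\Q$. The stabiliser $G$ of $C$ in $\GL_n(\Z)$ preserves $Q$, and is a cocompact lattice in the isometry group of the hyperbolic space $C/\R_+$. It has a torsion-free subgroup $\Gamma_0$ of finite index that maps onto the free group of rank $2$. For $n=3$ one takes an orientable surface group, and for $n=4$ this is a theorem of Lubotzky \cite{Lub}.

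The free group of rank $2$ has at least $j!$ subgroups of index $j$: let one generator act on $j$ points as a fixed $j$-cycle and the other arbitrarily, and take the stabiliser of the first point. We obtain $j!$ subgroups $\Gamma\subset\Gamma_0$ with $V(\Lambda,C,\Gamma)=jV(\Lambda,C,\Gamma_0)$. Two of them give isomorphic periodic cones only if they are conjugate in $G$, and each has at most $j[G:\Gamma_0]$ conjugates. This leaves at least $(j-1)!/[G:\Gamma_0]$ isomorphism classes, as required.
\end{proof}

\subsection{Cusp singularities}

The cusp singularity of a periodic cone is the germ at $\infty$ of the normal complex space
\[
(\R^n+iC)/(\Lambda\rtimes\Gamma)\cup\{\infty\},
\]
in which the images of $\R^n+it\mc K$, $t>0$, form a basis of punctured neighbourhoods of $\infty$ \cite{Tsu}.

\begin{proof}[Proof of Corollary $\ref{cor:cusp}$]
By Theorems \ref{thm:count} and \ref{thm:tsu}, it suffices to show that the multiplicity is at least $V^*:=V(\Lambda^*,C^*,\Gamma)$. Let $(R,\mathfrak m)$ be the local ring of the singularity, and let $\mc K^*:=\Conv(C^*\cap\Lambda^*)$.

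An element of $R$ lifts to a bounded holomorphic function $\sum_{\mu\in\Lambda^*}c_\mu e^{2\pi i\mu(z)}$ on some $\R^n+it\mc K$. Boundedness forces $c_\mu=0$ unless $\mu\ge0$ on $C$. Any such $\mu\ne0$ lies in $C^*$. Indeed, being integral, it attains its minimum on $\mc K$ along a face, and this face would be unbounded if $\mu$ vanished at a nonzero point of $\overline C$. The value of the function at $\infty$ is $c_0$. Hence the Fourier series of elements of $\mathfrak m$ are supported in $\mc K^*$, and those of elements of $\mathfrak m^j$ are supported in $j\mc K^*$.

For $\mu\in C^*\cap\Lambda^*$, the series $\sum_{g\in\Gamma}e^{2\pi i(g\mu)(z)}$ converges locally uniformly on $\R^n+iC$. It tends to $0$ at $\infty$, since $\mc S/\Gamma$ is compact, and so it belongs to $R$ by normality. The series attached to distinct orbits outside $j\mc K^*$ are linearly independent modulo $\mathfrak m^j$. Counting the lattice points in the interiors of the pyramids $j\Conv(F\cup\{0\})$, where $F$ runs over the facets of $\mc K^*$ modulo $\Gamma$, we find
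\[
\dim R/\mathfrak m^j\ge(V^*+o(1))\frac{j^n}{n!}\qquad(j\to\infty).
\]
Thus the multiplicity is at least $V^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}

The bound $A(F,\rho)\ll V^4$ would only give $\log\Delta\ll V\log V$. To remove the logarithm, we use Proposition \ref{prp:angles} in full.

\begin{proof}[Proof of Theorem $\ref{thm:disc}$]
Let $K$ be the field, $\mc O$ the multiplier ring of $M$, $\Gamma$ the group of totally positive units of $\mc O$, and $V=V(M)$. Consider the graph whose vertices are the facets and whose edges are the ridges. By lifting a spanning tree of its quotient by $\Gamma$, we obtain a tree whose vertices $F_1,\dots,F_h$ represent the orbits of facets. Since the graph is connected, $\Gamma$ is generated by those $g$ for which some $gF_j$ is adjacent to some $F_i$.

Let $g$ be such a generator. We walk from $F_1$ to $F_i$ in the tree, cross to $gF_j$, and walk to $gF_1$ in the translated tree. For each step we have
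\[
\log A(F,\rho)\ll\kappa(\rho)+m(F,\rho)+\det F+\det F' .
\]
Every orbit of facets, and every orbit of pairs $(F,\rho)$, occurs a bounded number of times along the walk. So Proposition \ref{prp:angles} gives $\sum\log A(F,\rho)\ll V$. By Lemma \ref{lem:step}(b),
\[
\|gx\|_{F_1}\le e^{O(V)}\|gx\|_{gF_1}=e^{O(V)}\|x\|_{F_1}
\]
for all $x$. Hence all the conjugates of $g$, which are its eigenvalues, are at most $e^{O(V)}$.

As $\Gamma$ has rank $n-1$, it lies in no proper subfield of $K$. The $\Q$-span of the products of at most $j$ generators therefore grows strictly with $j$ until it equals $K$. So there is a basis of $K$ consisting of products of at most $n-1$ generators. This basis lies in $\mc O$ and has discriminant $e^{O(V)}$, whence $\Delta\le e^{O(V)}$.
\end{proof}

\section{Non-periodic sails in dimension three}\label{sec:local}

Let $\Lambda\subset\R^3$ be as in Theorem \ref{thm:local}, scaled to have covolume $1$. The cone $\R^3_+$ is then admissible \cite[Section 1]{Ger}. For a finite set of vectors, consider the sum of the absolute determinants of all its triples. German \cite[Theorem 1]{Ger} proved that $\Lambda$ has positive norm minimum if and only if this sum is uniformly bounded for two kinds of sets: the vertices of a facet, and the primitive vectors along the edges at a vertex. The new ingredient that we need is the following.

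\begin{prp}\label{prp:local}
Suppose that every facet has $\det F\le D$, and that every vertex lies in at most $D$ facets. Then every edge has $\kappa(\rho)\le2D^4+6D^2$.
\end{prp}

\begin{proof}
Let $\mc T$ be obtained by triangulating the facets by diagonals. The peaks are now the vertices, and they have determinant $1$. For every edge $\rho\in\mc T$ with endpoints $v,v'$ we have
\begin{equation}\label{eq:edge}
\varphi(\rho,v)+\varphi(\rho,v')\ge\kappa(\rho),\qquad
\varphi(\rho,v)\ge-(\kappa(\rho)+2)D^2 .
\end{equation}
The first inequality follows from Lemma \ref{lem:flux}, whose proof also shows that $\varphi(\rho,v)=f_v(w)$. For an edge of $\mc S$, the second one thus follows from Lemma \ref{lem:step}(a). For a diagonal, $w$ lies in the cone over $\rho$, so that $\varphi(\rho,v)\ge0$.

Put $L:=D^4+3D^2$ and suppose that $\kappa(\rho_0)>2L$. Then $\varphi(\rho_0,v_1)>L$ for an endpoint $v_1$ of $\rho_0$. We construct an infinite path of edges in the plane $H:=\Span\rho_0$.

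Assume that $\rho_j\subset H$ has an endpoint $v_{j+1}$ with $b:=\varphi(\rho_j,v_{j+1})>L$. By \eqref{eq:dets}, the determinants of the plane fan at $v_{j+1}$ sum to at most $D^2$. So Lemma \ref{lem:plane}(b) shows that this fan also contains the ray opposite to that of $\rho_j$. The corresponding edge $\rho_{j+1}$ lies in $H$, and
\[
\varphi(\rho_{j+1},v_{j+1})\le D^2-b<-(D^2+2)D^2 .
\]
By \eqref{eq:edge}, we get $\kappa(\rho_{j+1})>D^2$, and the other endpoint $v_{j+2}$ satisfies
\[
\varphi(\rho_{j+1},v_{j+2})>D^2-(D^2-b)=b>L .
\]
Thus the construction continues forever. The rays through the $v_j$ turn monotonically in the plane cone $H\cap\R_+^3$, so the points $v_j$ are distinct.

Let $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\Lambda^*$ be a primitive form vanishing on $H$. By assumption, all $\gamma_i\ne0$. The forms $\delta,\delta'$ of the two facets at $\rho_j$ have nonnegative coefficients, and $\delta'-\delta=\pm\kappa(\rho_j)\gamma$. Writing $v_j=(x_1,x_2,x_3)$, we obtain
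\[
\sum_i|\gamma_i|x_i\le\frac{\delta(v_j)+\delta'(v_j)}{\kappa(\rho_j)}\le2 .
\]
So the infinitely many lattice points $v_j$ lie in a bounded set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:local}$]
If the norm minimum is positive, German's sums are bounded. The first of them is at least $\det F$. The second bounds the number of edges at a vertex, because any three of these edges are linearly independent.

Conversely, assume the bounds of Proposition \ref{prp:local}. Then the numbers $A(F,\rho)$ are bounded. Fix a vertex $v$ and a facet $F\ni v$. Applying Lemma \ref{lem:step}(b) at most $D$ times, we see that all the vertices of all the facets at $v$ have bounded norm $\|\cdot\|_F$. The same is then true of the primitive edge vectors at $v$. The number of all these vectors is bounded, and $|\det(x,y,z)|\le\|x\|_F\|y\|_F\|z\|_F\det F$ for all $x,y,z$. Hence both of German's sums are bounded.
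\end{proof}

\section{A family of orders with small sails}

Let $E\subset\R$ be a real quadratic field, and let $u\ge1+\sqrt2$ be a unit of $E$ of norm $-1$. Its conjugate is $u'=-1/u$. Put $T:=u+u'\in\Z$, and define $\varepsilon>1$ by
\[
\varepsilon+\varepsilon^{-1}=T^2+1=u^2+u^{-2}-1 .
\]
Then $u^2-2<\varepsilon<u^2$, and so $1<u^2/\varepsilon<\frac{1+\sqrt5}2$. No unit of $E$ lies in this interval, hence $K:=E(\varepsilon)$ is a real biquadratic field. We consider the order
\[
\mc O:=\mc O_E+\mc O_E\varepsilon,\qquad
\Delta_{\mc O}=\Delta_E^2D^2,\qquad D:=(T^2-1)(T^2+3).
\]

The element $\eta:=u\varepsilon+u'$ satisfies $\NN_{K/E}(\eta)=u^2+u^{-2}-(\varepsilon+\varepsilon^{-1})=1$. Its conjugates $u\varepsilon^{\pm1}-1/u$ and $u-\varepsilon^{\pm1}/u$ are positive, because $\varepsilon<u^2$. Thus $1,\varepsilon,\eta$ are totally positive units, and any two of them form an $\mc O_E$-basis of $\mc O$.

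We write the points of $K\otimes\R$ as $x=(x_1^+,x_1^-,x_2^+,x_2^-)$. The lower index gives the embedding of $E$, with $1$ the identity, and the sign gives the image $\varepsilon^{\pm1}$ of $\varepsilon$. For totally positive $x$, put
\[
\lambda(x):=\bigl(\log(x_1^+/x_1^-),\ \log(x_2^+/x_2^-)\bigr)\in\R^2 .
\]
The vectors $\lambda(\varepsilon)$ and $\lambda(\eta)$ have signs $(+,+)$ and $(+,-)$, so they generate a lattice in $\R^2$. Let $R(\alpha,\alpha')$ denote the closed axis-parallel rectangle with opposite corners $\lambda(\alpha)$ and $\lambda(\alpha')$.

\begin{lem}\label{lem:cover}
Let $x\in K\otimes\R$ be totally positive. After multiplying $x$ by an element of $\langle\varepsilon,\eta\rangle$, we have $\lambda(x)\in R(\alpha,\alpha')$ for some distinct $\alpha,\alpha'\in\{1,\varepsilon,\eta\}$. Then $x=a\alpha+a'\alpha'$, where $a,a'\in E\otimes\R=\R^2$ have nonnegative coordinates.
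\end{lem}

\begin{proof}
Every triangle is covered by the three axis-parallel rectangles spanned by its edges. Indeed, seen from a generic interior point, the vertices cannot lie in two adjacent quadrants, so two of them lie in opposite quadrants. The lattice translates of $\pm\Conv(0,\lambda(\varepsilon),\lambda(\eta))$ cover the plane, and this gives the first claim. For the second, note that the slope of $(x_i^+,x_i^-)$ lies between the slopes of the corresponding pairs of conjugates of $\alpha$ and $\alpha'$, for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:family}$]
If $x\in\mc O$ in Lemma \ref{lem:cover}, then each of $a,a'$ is zero or a totally positive element of $\mc O_E$. If $x$ is indecomposable, then one of them vanishes and the other is indecomposable in $\mc O_E$. Hence $\iota(\mc O)\le\iota(\mc O_E)$.

We now estimate the volume, allowing the implied constants to depend on $E$. Put $\Delta:=\Delta_{\mc O}$, and let $\omega>1$ generate the totally positive units of $E$. We normalise the measure on $K\otimes\R$ so that $\mc O$ has covolume $1$. Then $V(\mc O)$ is at most $4!$ times the measure of $\R_+^4\setminus\mc K$ modulo $\langle\varepsilon,\eta,\omega\rangle$. By Lemma \ref{lem:cover}, it suffices to fix $\alpha,\alpha'$ and to bound, modulo $\langle\omega\rangle$, the measure of the set of totally positive $x\notin\mc K$ with $\lambda(x)\in R(\alpha,\alpha')$. All the conjugates of $\alpha$ and $\alpha'$ have logarithms $O(\log\Delta)$, so the rectangle has sides $O(\log\Delta)$.

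First consider those $x$ for which $\lambda(x)$ is within $1/\Delta$ of the boundary of the rectangle. They satisfy $\NN(x)\le\Delta$, by an argument of Kala--Yatsyna \cite{KY}: otherwise Minkowski's theorem gives $0\ne y\in\mc O$ with $x-y^2$ totally positive, and then $x\in\mc K$. In the coordinates
\[
\lambda(x),\qquad\log\frac{x_1^+x_1^-}{x_2^+x_2^-},\qquad\NN(x),
\]
our measure is a constant times $\Delta^{-1/2}$ times the Lebesgue measure, and $\omega$ acts by a fixed translation of the middle coordinate. So these $x$ contribute
\[
\ll\Delta^{-1/2}\cdot\frac{\log\Delta}{\Delta}\cdot\Delta\ll1 .
\]

For the remaining points $x=a\alpha+a'\alpha'$ we have $|\log(a_i/a_i')|\ll\log\Delta$ for $i=1,2$. Otherwise the $i$th coordinate of $\lambda(x)$ would be within $1/\Delta$ of that of $\lambda(\alpha)$ or $\lambda(\alpha')$. Let $\mc K_E$ be the convex hull of the totally positive elements of $\mc O_E$. Neither $a$ nor $a'$ lies in $\mc K_E$, since $x\notin\mc K$. Let $B$ be the bounded set of those $a\in\R_+^2\setminus\mc K_E$ with $1\le a_1/a_2<\omega^2$. After multiplying $x$ by a power of $\omega$, we have $a\in B$ and $a'\in\omega^kB$ with $|k|\ll\log\Delta$. The map $(a,a')\mapsto x$ takes $\mc O_E^2$ onto $\mc O$, so each $k$ contributes $O(1)$.

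Altogether $V(\mc O)\ll\log\Delta$. Letting $u$ vary gives infinitely many orders.
\end{proof}

\begin{cor}\label{cor:man}
For odd $j\ge1$, let $T_j:=(1+\sqrt2)^j+(1-\sqrt2)^j$ and $D_j:=(T_j^2-1)(T_j^2+3)$. If $D_j$ is squarefree, then $K=\Q(\sqrt2,\sqrt{D_j})$ has $\iota(\mc O_K)\le2$. In particular, Man's conjecture is false if infinitely many $D_j$ are squarefree.
\end{cor}

\begin{proof}
Take $E=\Q(\sqrt2)$, whose indecomposables are $1$ and $2+\sqrt2$ up to totally positive units, and take $u=(1+\sqrt2)^j$. The order $\Z[\varepsilon]$ has discriminant $D_j$, which is odd because $T_j$ is even. If $D_j$ is squarefree, then $\Z[\varepsilon]$ is maximal and its discriminant is coprime to $\Delta_E=8$. Hence $\mc O=\mc O_K$.
\end{proof}

The first two values, $D_1=21$ and $D_3=3\cdot5\cdot13\cdot199$, are squarefree. We expect infinitely many such values, but we cannot prove this.

\end{document}
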